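\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RC}{\textsc{Random-Compass}}
\DeclareMathOperator{\E}{E}

\title{Tight Bounds for Directed Random Walks\\ in Planar Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the \RC{} routing algorithm reaches its target in $O(2^{n/3})$
expected steps on every convex subdivision with $n$ vertices. The previous
upper bound was $O(2^n)$. The new bound matches a lower bound of Chen,
Devroye, Dujmovi\'c and Morin, who posed the problem of closing this gap.
We also determine the worst case of the stochastic walk for point location
in planar triangulations. It is $\Theta(n\,2^{n/3})$, we give the leading
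constant, and it is attained on constrained Delaunay triangulations with a
single constraint. Here the previous lower bound was $2^{\Omega(n^{1/3})}$.
\end{abstract}

\section{Introduction}

In 1999 Bose and Morin~\cite{BM} proposed a randomized rule for routing a
message through a plane straight-line graph, which is now known as \RC{}.
Suppose that the message is at a vertex $v$ and has to reach a vertex $t$.
The rule rotates the ray $vt$ about $v$, clockwise or counterclockwise
according to a fair coin, and sends the message along the first edge that the
ray meets. If the ray already contains an edge at $v$, then both outcomes
select this edge. The rule needs no memory and one random bit per step.

\RC{} reaches its target with probability one on every \emph{convex
subdivision}~\cite{BBC}. This is a connected plane straight-line graph whose
bounded faces are convex polygons and whose outer face is the complement of a
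convex polygon. Randomness is essential here, since no deterministic
memoryless rule works on all convex subdivisions~\cite{BBC}. The running time
was studied by Chen, Devroye, Dujmovi\'c and Morin~\cite{CDDM}. They showed
that the worst-case expected number of steps on $n$ vertices lies between
$\Omega(2^{n/3})$ and $O(2^n)$, and they asked to close this
gap~\cite[Open Problem~1]{CDDM}.

A closely related process is used to locate a query point $q$ in a
triangulation. A \emph{visibility walk} repeatedly leaves the current triangle
through an edge whose supporting line separates the triangle from $q$. In a
Delaunay triangulation such a walk never repeats a triangle~\cite{Ed}, and on
random points it takes $O(\sqrt n)$ steps~\cite{DH}. In other triangulations
it can cycle. The \emph{stochastic walk} of Devillers, Pion and
Teillaud~\cite{DPT} escapes from cycles by choosing the edge at random. We
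consider the version in which the choice is uniform among the separating
edges. Devillers et al.\ proved that the stochastic walk terminates with
probability one, and they gave triangulations on which it takes
$2^{\Omega(n^{1/3})}$ expected steps. We know of no improvement of either of
these worst-case analyses. Walks that use additional geometric predicates can
avoid cycles altogether, see for example~\cite{KED}.

\paragraph{Our results.}
We determine the worst case of both processes. The first theorem answers the
question of Chen et al. It needs no general position assumption, and faces
may have angles equal to $\pi$.

\begin{theorem}\label{thm:compass}
On every convex subdivision with $n$ vertices, and for every source and target,
\RC{} takes at most $130\cdot 2^{n/3}$ steps in expectation. Consequently its
worst-case expected number of steps is $\Theta(2^{n/3})$.
\end{theorem}

For the second theorem, a triangulation covers the convex hull of its
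vertices. A query point lies in the interior of this hull and on no line that
supports an edge. Put
\[
  \sigma_n=\min\bigl\{\,2^{-b_0}+2^{-b_1}+2^{-b_2} \;:\;
  b_i\in\mathbb{N}_0,\ b_0+b_1+b_2=n-3\,\bigr\}.
\]
The minimum is attained when the $b_i$ differ by at most one. Thus
$\sigma_n=\Theta(2^{-n/3})$, and $\sigma_n=6\cdot2^{-n/3}$ if $3$ divides $n$.

\begin{theorem}\label{thm:walk}
The largest expected length of the stochastic walk, over all triangulations
with $n$ vertices, all query points and all starting triangles, is
\[
  \frac{n+O(1)}{\sigma_n}=\Theta\bigl(n\,2^{n/3}\bigr).
\]
The same is true for constrained Delaunay triangulations with one constrained
edge.
\end{theorem}

In both upper bounds, the exponent $n/3$ comes from the fact that two convex
faces cannot surround a point. For the stochastic walk this gives three
disjoint paths to the target (Section~\ref{sec:prelude}). For \RC{} we use it
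to show that a set of faces grown backwards from the target can always grow
in three places at once (Sections~\ref{sec:faces} and~\ref{sec:analysis}).
The lower bounds (Section~\ref{sec:construction}) use the pattern of paths
and fans that Chen et al.~\cite{CDDM} designed for \RC{}. What is new in that
section is the analysis of the stochastic walk and the realization with a
single non-Delaunay edge.

\section{Prelude: Walks on triangles}\label{sec:prelude}

This section proves the upper bound in Theorem~\ref{thm:walk}. We start with
an ordering of faces that will be needed for both processes.

\paragraph{Spans and lifts.}
Fix a convex subdivision and use polar coordinates centered at the target
point. Let $f$ be a bounded face that does not have the target in its
interior. Its \emph{span} $I(f)$ is the set of directions of those rays from
the target that meet the interior of $f$. By convexity, $I(f)$ is an open arc
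of length at most $\pi$. For $\theta\in I(f)$, let $\rho_f(\theta)$ be the
distance at which the ray of direction $\theta$ leaves $f$. The function
$\rho_f$ is continuous. If $f\ne f'$, then
$\rho_f(\theta)\neq\rho_{f'}(\theta)$ wherever both are defined, because the
two faces have disjoint interiors.

A \emph{lift} of $f$ is a pair $(f,J)$, where $J\subseteq\RR$ is an interval
that reduction modulo $2\pi$ maps bijectively onto $I(f)$. We write
$(f,J)\succ(f',J')$ if $\rho_f(\theta)>\rho_{f'}(\theta)$ for some
$\theta\in J\cap J'$. By continuity, the inequality then holds on all of
$J\cap J'$. The next lemma is a polar form of a classical fact about disjoint
objects in the plane, cf.\ Guibas and Yao~\cite{GY}.

\begin{lemma}\label{lem:acyclic}
The relation $\succ$ on lifts has no cycle.
\end{lemma}

\begin{proof}
Take a shortest cycle. It has length at least three. Let $\gamma$ be a member
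whose interval has the smallest right endpoint $\alpha$, and let
$\gamma^-\succ\gamma\succ\gamma^+$ be its neighbors. The intervals of
$\gamma^-$ and $\gamma^+$ meet that of $\gamma$ and extend at least to
$\alpha$. So all three intervals contain the angles slightly below $\alpha$.
Comparing distances at such an angle gives $\gamma^-\succ\gamma^+$, and hence
a shorter cycle.
\end{proof}

\paragraph{The directed graph of the walk.}
Now fix a triangulation with $n$ vertices and a query point $q$. Let $\tau_q$
be the triangle that contains $q$. The possible steps of the walk form a
directed graph on the triangles. Seen from $q$, each triangle
$\tau\neq\tau_q$ has a middle vertex. If that vertex is on the near side of
$\tau$, then $\tau$ has two outgoing arcs, and we call it \emph{branching}.
If it is on the far side, then $\tau$ has one outgoing arc, and we call it
\emph{plain}.

A branching triangle is determined by its middle vertex $v$: it is the
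triangle that we enter when we move from $v$ directly away from $q$. This
requires $v$ to be an interior vertex. A plain triangle is the one that we
enter when we move from its middle vertex $v$ towards $q$. This requires that
$v$ is not a vertex of $\tau_q$. Hence
\begin{equation}\label{eq:count}
  \text{there are at most $n-3$ branching and at most $n-3$ plain triangles.}
\end{equation}
An \emph{approach path} is a simple directed path that starts in a triangle
with an edge on the convex hull and ends in $\tau_q$.

\begin{lemma}\label{lem:meet}
Every closed directed walk of positive length shares a triangle with every
approach path.
\end{lemma}

\begin{proof}
Draw the closed walk as a closed curve that runs through the interiors of its
triangles and crosses the corresponding edges at interior points. Choose the
polar angle continuously along the curve. This assigns a lift to each visit
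of a triangle, and every step descends with respect to $\succ$. By
Lemma~\ref{lem:acyclic}, the curve has nonzero winding number about $q$. An
approach path that avoids the triangles of the closed walk would connect $q$
to the outside of the hull without meeting the curve. This is impossible.
\end{proof}

If $\tau_q$ has an edge on the hull, then $\tau_q$ alone is an approach path.
It has no outgoing arc, so there are no closed walks and the walk takes fewer
than $2n$ steps. From now on we exclude this case. The following lemma is an
analogue of the theorem of Holt and Klee on disjoint monotone paths in
polytopes~\cite{HK}.

\begin{lemma}\label{lem:menger}
There are three approach paths that are disjoint except for $\tau_q$.
\end{lemma}

\begin{proof}
By Menger's theorem it suffices to find an approach path that avoids any two
given triangles different from $\tau_q$. Both spans have length less than
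$\pi$. So some ray from $q$ misses both triangles and all vertices. The
triangles along this ray, read towards $q$, form such a path.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:walk}]
Let $P_0,P_1,P_2$ be the paths from Lemma~\ref{lem:menger}. Let $b_i$ be the
number of branching triangles on $P_i$, and let $w$ be the number of all
other branching triangles. By~\eqref{eq:count} we have
$b_0+b_1+b_2+w\le n-3$. Therefore $\sigma:=\sum_i2^{-b_i}\ge\sigma_n$.

An \emph{attempt} on $P_i$ begins when the walk starts in a triangle of
$P_i-\tau_q$, or enters such a triangle by an arc that does not belong to
$P_i$. The attempt lasts as long as the walk follows $P_i$, and it
\emph{succeeds} if it reaches $\tau_q$. Let $N_i$ be the expected number of
attempts on $P_i$. Given the past, each of them succeeds with probability at
least $2^{-b_i}$. At most one attempt succeeds in total, so
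\begin{equation}\label{eq:attempts}
  \sum_{i=0}^{2} N_i\,2^{-b_i}\le1,
  \qquad\text{and in particular}\qquad \min_iN_i\le 1/\sigma .
\end{equation}

Between two consecutive visits to a triangle, the process traces a closed
walk. This closed walk meets $P_i$ by Lemma~\ref{lem:meet}. Since $P_i$ has no
cycle, the closed walk must enter $P_i$ by an arc outside $P_i$. Thus a new
attempt begins on each of the three paths. By~\eqref{eq:attempts}, every
triangle is visited at most $1+1/\sigma$ times in expectation. Let $T$ denote
the length of the walk.

\emph{Case 1: $\sigma\ge2\sigma_n$.} By~\eqref{eq:count},
\[
  \E[T]\le2n\,(1+1/\sigma)\le n/\sigma_n+2n .
\]

\emph{Case 2: $\sigma<2\sigma_n$.} Put $\beta=\lfloor(n-3)/3\rfloor$. Then
$2^{-b_i}<2\sigma_n\le6\cdot2^{-\beta}$, so $b_i\ge\beta-2$ for all $i$.
Since $n-3\le3\beta+2$, it follows that $w\le8$ and $b_i\le\beta+6$. The
plain triangles and the $w$ branching triangles off the paths together
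receive at most $(n+5)(1+1/\sigma_n)$ expected visits. Every visit to a
branching triangle on a path belongs to an attempt, and it ends that attempt
with probability at least $1/2$. By~\eqref{eq:attempts}, the expected number
of these visits is at most
\[
  2\sum_iN_i\le 2\cdot2^{\beta+6}=O(1/\sigma_n).
\]

In both cases $\E[T]\le(n+O(1))/\sigma_n$, because $n\sigma_n=O(1)$.
\end{proof}

\section{Routing from face to face}\label{sec:faces}

We turn to \RC{}. Fix a convex subdivision with $n$ vertices and a target
vertex $t$. Spans and lifts are now taken with respect to $t$.

\paragraph{Far chains.}
A vertex $v\neq t$ is \emph{radial} if one of its edges points towards $t$.
From a radial vertex the algorithm moves deterministically to a vertex of the
segment $vt$ that is closer to $t$. If $v\ne t$ is not radial, then the
segment $vt$ starts into the interior of a bounded face, which we denote by
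$f(v)$.

The \emph{far chain} of a bounded face $f$ consists of those edges of $f$
whose supporting line has $t$ strictly on the side of $f$. It is the closure
of the polar graph of $\rho_f$. In particular it is a path along which the
polar angle is strictly monotone. Its two \emph{ends} are vertices different
from $t$, and their directions are the endpoints of $I(f)$. Its inner
vertices are exactly the vertices $v$ with $f(v)=f$. Let $\ell_f$ be their
number. If $r$ denotes the number of radial vertices, then
\begin{equation}\label{eq:sum}
  r+\sum_f\ell_f=n-1 .
\end{equation}
Faces with $\ell_f=0$ play no role. In this section and in
Section~\ref{sec:analysis}, a \emph{face} is a bounded face with
$\ell_f\ge1$.

At an inner vertex of a far chain, \RC{} chooses between the two neighbors on
that chain. So it performs a simple random walk on the chain until it reaches
an end. We call this a \emph{visit} to $f$. Number the vertices of the chain
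$0,\dots,\ell_f+1$. By the gambler's ruin formulas, a visit that starts at
vertex $j$ takes
\begin{equation}\label{eq:ruin}
  j(\ell_f+1-j)\le\ell_f^2
\end{equation}
steps in expectation, and each of the two ends is reached first with
probability at least $1/(\ell_f+1)$.

\paragraph{Exits.}
From an end of the far chain of $f$, the algorithm makes zero or more radial
moves. It then stands either at $t$ or at a non-radial vertex $v$. The
\emph{exit} of $f$ at this end is $t$ in the first case and $f(v)$ in the
second. We refer to the faces and to $t$ as \emph{nodes}. Every face has two
exits, which may be the same node.

\begin{lemma}\label{lem:exit}
Let $(f,J)$ be a lift and let $\alpha$ be an endpoint of $J$. Suppose that
the exit of $f$ at the corresponding end is a face $f'$. Then $f'$ has a lift
with $\alpha\in J'$, and $(f,J)\succ(f',J')$.
\end{lemma}

\begin{proof}
Let $u$ be this end, and let $v$ be the non-radial vertex reached from it, so
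that $f'=f(v)$. The vertex $v$ lies on the segment $ut$. Hence the ray of
direction $\alpha$ contains an interior point of $f'$ at some distance
$\delta<|ut|$ from $t$. This gives the lift. It also gives $f'\ne f$, since
the direction $\alpha$ is not in $I(f)$.

Let $\theta\in J$ be close to $\alpha$. Then the point with polar coordinates
$(\delta,\theta)$ is still interior to $f'$. Also $\rho_f(\theta)>\delta$,
because $\rho_f(\theta)\to|ut|$ as $\theta\to\alpha$. If
$\rho_f(\theta)\le\rho_{f'}(\theta)$, then the points of this ray just before
distance $\rho_f(\theta)$ would be interior to both faces. Thus
$\rho_f(\theta)>\rho_{f'}(\theta)$.
\end{proof}

\paragraph{Closed sets and frontiers.}
A set $D$ of nodes is \emph{closed} if it contains $t$ and contains every
face both of whose exits are in $D$. The \emph{frontier} of a closed set $D$
consists of the faces outside $D$ that have an exit in $D$. Such a face has
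exactly one exit in $D$. The following lemma is the geometric core of
Theorem~\ref{thm:compass}.

\begin{lemma}\label{lem:three}
If a closed set $D$ does not contain all faces, then its frontier contains at
least three faces.
\end{lemma}

\begin{proof}
Suppose that the frontier has at most two faces. Two open arcs of length at
most $\pi$ do not cover the circle. We may therefore choose the polar
coordinates so that the direction $0$ lies in the span of no frontier face.

Let $\mathcal L$ be the set of lifts $(f,J)$ with $f\notin D$ and
$J\cap[0,2\pi]\ne\emptyset$. This set is finite and nonempty. We claim that
for each $(f,J)\in\mathcal L$, the interval $J$ has an endpoint
$\alpha\in[0,2\pi]$ whose exit lies outside $D$.

If $J$ contains neither $0$ nor $2\pi$, then both endpoints of $J$ lie in
$[0,2\pi]$. At least one of the two exits lies outside $D$, because $D$ is
closed. If $J$ contains $0$ or $2\pi$, then $f$ is not in the frontier, so
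both exits lie outside $D$. One endpoint of $J$ lies in $[0,2\pi]$, because
$J$ has length at most $\pi$. This proves the claim.

An exit outside $D$ is a face. By Lemma~\ref{lem:exit}, every
$\gamma\in\mathcal L$ therefore has some $\gamma'\in\mathcal L$ with
$\gamma\succ\gamma'$. As $\mathcal L$ is finite, this contradicts
Lemma~\ref{lem:acyclic}.
\end{proof}

\section{Construction}\label{sec:construction}

Before completing the analysis of \RC{}, we describe the triangulations on
which both upper bounds are tight.

\paragraph{Arms and fans.}
Let $n\ge6$, and choose $b_0,b_1,b_2\ge1$ attaining $\sigma_n$. Put
$m_i=b_i+1$, so that $m_0+m_1+m_2=n$. The index $i$ is taken modulo $3$. Take
three rays from the origin $o$ at angles of $120^\circ$, numbered
counterclockwise. On ray $i$ place points $p_{i,1},\dots,p_{i,m_i}$ at
distances $r_{i,1}<\dots<r_{i,m_i}$ from $o$. We use the distances
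$1,\dots,n$, giving the smallest $m_2$ of them to ray $2$, the next $m_1$ to
ray $1$, and the largest $m_0$ to ray $0$.

The triangulation consists of the central triangle $p_{0,1}p_{1,1}p_{2,1}$
and, between rays $i$ and $i+1$, of the two fans
\begin{align*}
  V_{i,j}&=p_{i,1}\;p_{i+1,j}\;p_{i+1,j+1} &&(1\le j\le b_{i+1}),\\
  U_{i,j}&=p_{i,j}\;p_{i,j+1}\;p_{i+1,m_{i+1}} &&(1\le j\le b_i).
\end{align*}
The two fans meet in the \emph{diagonal} $d_i=p_{i,1}\,p_{i+1,m_{i+1}}$.

An interior edge is \emph{strictly locally Delaunay} if the two angles
opposite to it sum to less than $\pi$. Equivalently, the circumcircle of one
incident triangle has the remaining vertex of the other strictly outside. A
triangulation in which every unconstrained interior edge has this property is
the constrained Delaunay triangulation~\cite{LL}.

\begin{lemma}\label{lem:cdt}
Every interior edge other than $d_2$ is strictly locally Delaunay.
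\end{lemma}

\begin{proof}
There are four kinds of edges.
\begin{enumerate}
\item[(a)] For an edge between two triangles of the same fan, the union of
  these triangles is a triangle. The two opposite angles are angles of this
  union, so their sum is less than $\pi$.
\item[(b)] For the edge $p_{i,1}p_{i+1,1}$ of the central triangle, the two
  incident triangles form a quadrilateral. It has a reflex angle at
  $p_{i+1,1}$, because $o$ is interior to the central triangle. So the
  opposite angles sum to less than $\pi$.
\item[(c)] For an edge on a ray, both opposite vertices lie on the other two
  rays. Each of them sees the edge under an angle of less than $60^\circ$.
\item[(d)] Consider $d_i$ with $i\in\{0,1\}$, and write $m=m_{i+1}$. By the
  power of the point $o$, the circumcircle of $V_{i,m-1}$ meets ray $i$ at
  the distances $r_{i,1}$ and $r_{i+1,m-1}\,r_{i+1,m}/r_{i,1}<r_{i,1}$.
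  Hence $p_{i,2}$ lies strictly outside this circle.\qedhere
\end{enumerate}
\end{proof}

Now translate the points of each ray by a small $\varepsilon>0$,
perpendicularly to the ray and towards its clockwise side. For small
$\varepsilon$ we still have a triangulation, and Lemma~\ref{lem:cdt} still
holds. So this is a constrained Delaunay triangulation whose only constraint
is $d_2$. The origin now lies strictly on the counterclockwise side of every
edge $p_{i,j}p_{i,j+1}$. Its position relative to all other edges is
unchanged. All conditions used here are strict, so the points may also be
perturbed into general position.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:walk}]
Let $q=o$. The edges $p_{i,j}p_{i,j+1}$ are crossed counterclockwise, and all
other interior edges are crossed inwards. The possible steps are therefore
\[
  V_{i,j}\to V_{i,j-1},\qquad V_{i,j}\to U_{i+1,j},\qquad
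  U_{i,j}\to U_{i,j-1},
\]
where $V_{i,0}$ stands for the central triangle and $U_{i,0}$ stands for
$S_i:=V_{i,b_{i+1}}$.

Suppose that the walk is at $S_i$, and write $b=b_{i+1}$. With probability
$2^{-b}$ it runs through the fan to the central triangle. Otherwise it
arrives at some $U_{i+1,j}$ after $b-j+1$ steps, and at $S_{i+1}$ after $j$
further steps. This makes $m_{i+1}$ steps, whatever the value of $j$.

A round from $S_0$ back to $S_0$ thus has exactly $n$ steps. The probability
that the walk terminates during a given round is at most
$\sum_i2^{-b_i}=\sigma_n$. Starting at $S_0$, the walk completes at least
$1/\sigma_n-1$ rounds in expectation. Its expected length is at least
$n/\sigma_n-n=(n-o(1))/\sigma_n$.
\end{proof}

For completeness we also record the lower bound of Chen et al.

\begin{lemma}[Chen et al.~\cite{CDDM}]\label{lem:cddm}
There are triangulations with $n$ vertices on which \RC{} takes
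$\Omega(2^{n/3})$ expected steps.
\end{lemma}

\begin{proof}
Take the construction with $n-1$ points and join the new vertex $t=o$ to the
three points $p_{i,1}$. For $j\ge2$, the segment from $p_{i,j}$ to $t$ starts
into $U_{i,j-1}$. So the algorithm moves from $p_{i,j}$ either to $p_{i,j-1}$
or to the hull vertex $p_{i+1,m_{i+1}}$. From a hull vertex it therefore
reaches $t$ before the next hull vertex with probability at most
$2^{-\lfloor(n-4)/3\rfloor}$.
\end{proof}

\section{Analysis}\label{sec:analysis}

It remains to prove the upper bound in Theorem~\ref{thm:compass}. We use the
notation of Section~\ref{sec:faces}. As in~\cite{CDDM}, we cut the run into
trials and restart after each wrong move. Our trials, however, need not
follow a fixed path. The moves that they may take are defined by a ranking
similar to the attractor construction for reachability games.

\paragraph{Ranks.}
Give each face the \emph{delay}
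\[
  c_f=\lceil\log_2(\ell_f+1)\rceil\le\ell_f .
\]
The \emph{closure} of a set of nodes containing $t$ is obtained by adding,
one at a time, faces both of whose exits are already present. We define
closed sets $D_0\subseteq D_1\subseteq\cdots$ with frontiers
$F_0,F_1,\dots$ as follows. The set $D_0$ is the closure of $\{t\}$. To
obtain $D_{i+1}$, first add to $D_i$ every face $f\in F_i$ that belongs to
$c_f$ of the frontiers $F_0,\dots,F_i$. We call these faces \emph{delayed}.
Then take the closure.

Let $a_f$ be the number of frontiers that contain $f$. We have $a_f\le c_f$,
with equality exactly for the delayed faces. By Lemma~\ref{lem:three},
$|F_i|\ge3$ as long as $D_i$ misses a face. So there is a first index $R$
such that $D_R$ contains all nodes, and $3R\le\sum_fa_f$. Define the
\emph{surplus}
\[
  s=r+\sum_f(\ell_f-a_f)\ge0 .
\]
Then~\eqref{eq:sum} gives
\begin{equation}\label{eq:rank}
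  R\le\frac{n-1-s}{3}.
\end{equation}

The \emph{rank} of a node is the least $i$ such that the node lies in $D_i$.
A delayed face $f$ of rank $i$ belongs to the consecutive frontiers
$F_{i-c_f},\dots,F_{i-1}$. Hence exactly one of its ends has an exit of rank
at most $i-c_f$. We call this end \emph{good} and the other end \emph{bad}.
For a face that was added during a closure, both ends are good. In either
case, the exit at a good end was added before the face itself.

\paragraph{Trials.}
A \emph{trial} starts at an arbitrary vertex and follows \RC{}. It
\emph{succeeds} when it reaches $t$. It \emph{fails} when a visit to a face
finishes at a bad end, and then the next trial starts at that vertex. Since
good ends lead to nodes that were added earlier, a trial visits each face at
most once. It also moves out of each radial vertex at most once, because
such a vertex determines the next node.

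\begin{lemma}\label{lem:success}
From every starting vertex, a trial succeeds with probability at least
$2^{-R}$.
\end{lemma}

\begin{proof}
We show that a trial which has arrived at a node of rank $i$ succeeds with
probability at least $2^{-i}$, regardless of the vertex at which it arrived.
We use induction on the order in which the nodes were added. The statement is
clear for $t$. A face that was added during a closure has two good ends, and
both lead to earlier nodes of rank at most $i$. A delayed face $f$ is left at
its good end with probability at least $1/(\ell_f+1)\ge2^{-c_f}$. The trial
then succeeds with probability at least $2^{-(i-c_f)}$.
\end{proof}

Together with~\eqref{eq:ruin} and~\eqref{eq:rank}, this already gives the
bound $O(n^22^{n/3})$. To remove the polynomial factor, we show that trials
can be long only if the surplus is large.

\begin{lemma}\label{lem:length}
From every starting vertex, a trial takes at most $16s^2+6$ steps in
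expectation.
\end{lemma}

\begin{proof}
Call a face \emph{tight} if $a_f=\ell_f$. A tight face has $a_f=c_f=\ell_f$,
so it is delayed and $\ell_f\le2$. A visit to it takes at most $2$ expected
steps by~\eqref{eq:ruin}, and it makes the trial fail with probability at
least $1/3$. A trial thus visits at most $3$ tight faces in expectation, and
these contribute at most $6$ expected steps.

Every other face satisfies $\ell_f\le4(\ell_f-a_f)$. For $\ell_f\le4$ this
holds because $\ell_f-a_f\ge1$. For $\ell_f\ge5$ it holds because
$a_f\le c_f\le1+\log_2\ell_f\le3\ell_f/4$. By~\eqref{eq:ruin}, the radial
moves and the visits to these faces contribute at most
\[
  r+\sum_{f\text{ not tight}}\ell_f^2
  \;\le\; r+\Bigl(4\sum_f(\ell_f-a_f)\Bigr)^2
  \;=\;r+16(s-r)^2\;\le\;16s^2
\]
expected steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compass}]
By Lemma~\ref{lem:success}, a $k$th trial is started with probability at most
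$(1-2^{-R})^{k-1}$. Given that it is started, its expected length is bounded
by Lemma~\ref{lem:length}. Summing over $k$ and using~\eqref{eq:rank}, we find
that the expected number of steps is at most
\[
  (16s^2+6)\,2^R\;\le\;(16s^2+6)\,2^{-(s+1)/3}\cdot2^{n/3}.
\]
Over the integers $s\ge0$, the coefficient of $2^{n/3}$ is largest at $s=9$,
where it is less than $130$. The matching lower bound is
Lemma~\ref{lem:cddm}.
\end{proof}

\section{Conclusion}

\paragraph{Outlook.}
The stochastic walk is also used in tetrahedralizations, which can have
$\Theta(n^2)$ cells. Our upper bound relies on winding numbers and does not
carry over. We do not know whether the expected length in three dimensions
is always $2^{O(n)}$. We have also not addressed the second question of Chen
et al.~\cite{CDDM}, which asks for a memoryless rule that uses $O(1)$ random
bits per step and routes in $O(n^2)$ expected steps on all convex
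subdivisions.

\paragraph{Remark on the position of the target.}
Exponential behavior requires a target that the process can circle. If $t$
lies on the outer face, then all spans lie in one half circle. By
Lemmas~\ref{lem:acyclic} and~\ref{lem:exit}, \RC{} then visits each face at
most once. By~\eqref{eq:sum} and~\eqref{eq:ruin}, it takes at most $(n-1)^2$
expected steps.

\end{document}
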